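\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Cob}{\mathrm{Cob}}
\newcommand{\uRep}{\underline{\mathrm{Rep}}\,}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\ot}{\otimes}
\newcommand{\br}[1]{\langle #1\rangle}

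\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Abelian envelopes for categories of connected diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which symmetric pseudo-tensor categories built from connected diagrams have a monoidal abelian envelope with the quotient property. The criterion is elementary and does not involve the interpolation parameters. We also list all categories that satisfy it: they are the products of Brauer categories with vectors and of wreath product categories. In particular, if one member of such an interpolation family is semisimple, then every member has an abelian envelope. As an application, we decide in characteristic $0$ which two-dimensional cobordism categories have an abelian envelope of any kind.
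\end{abstract}

\maketitle

\section{Introduction}

Many monoidal categories are given by pictures. Their objects are strings of boundary points, their morphisms are linear combinations of diagrams, and a closed piece of a diagram is replaced by a scalar parameter. Deligne's interpolation categories for the general linear, orthogonal and symmetric groups \cite{Del07} are the standard examples. At special parameters, such a pseudo-tensor category fails to be abelian. One then asks for its abelian envelope, the universal tensor category containing it.

Envelopes were first constructed one family at a time \cite{CO,EHS,Cou21}. Flake--Laugwitz--Posur \cite{FLP} proposed to obtain them from monoidal adjunctions, aiming at criteria that are easy to check and at a uniform theory for interpolation categories. Further families were treated in \cite{FHH,FM}. The envelopes produced by adjunctions have the \emph{quotient property}: each of their objects is a quotient of an object of the original category. Such envelopes are characterized in \cite{CEOP}, but the characterization asks for a splitting ind-object for every morphism and cannot be read off from the diagrams. The combinatorial conditions in \cite{FLP} are sufficient only. The embeddings into highest weight categories in \cite{FG} leave the universal property open.

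We give a necessary and sufficient condition, together with a classification, for all symmetric diagram categories whose diagrams decompose freely into connected components.

\medskip

These \emph{categories of connected diagrams} are defined in Section~\ref{sec:connected}. Their hom-spaces are finite-dimensional and are built from arbitrary spaces of connected diagrams, which are only required to be stable under gluing. The class contains the Brauer and partition categories, the hyperoctahedral categories, the cobordism categories of \cite{KS,KOK}, and the wreath product categories of \cite{Knop,Mori}, see Section~\ref{sec:families}. We work over an algebraically closed field $\kk$. A morphism is called \emph{propagating} if it is a combination of diagrams in which every component meets both the source and the target.

\begin{introtheorem}[Theorem~\ref{thm:main}]\label{thm:A}
For a category of connected diagrams $\cC$, the following are equivalent:
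\begin{enumerate}
\item[(a)] $\cC$ has an abelian envelope with the quotient property.
\item[(b)] Every propagating morphism is split.
\item[(c)] $\chr\kk=0$, and for every connected diagram $p$ with non-empty source and target there is a connected diagram $q$ with $pqp=p$.
\end{enumerate}
\end{introtheorem}

For the partition categories and the hyperoctahedral categories, condition (c) is immediate: gluing two blocks gives a block. In general, (c) turns out to be restrictive enough for a complete list.

\begin{introtheorem}[Theorems~\ref{thm:classification} and~\ref{thm:main}]\label{thm:B}
The conditions of Theorem~\ref{thm:A} hold if and only if $\chr\kk=0$ and $\cC$ is a product of categories of the following two kinds:
\begin{enumerate}
\item[(1)] Deligne's category for $GL_t$, $O_t$ or $Sp_t$, with finitely many vectors adjoined whose inner products are arbitrary;
\item[(2)] a wreath product category $\cS_t(\cD)$, where $\cD$ is a semisimple tensor category.
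\end{enumerate}
\end{introtheorem}

Thus no further envelopes with the quotient property can be obtained from connected diagrams. Since every semisimple category satisfies (b), the list also contains all semisimple categories of connected diagrams.

Condition (c) never evaluates a closed diagram. This gives the following uniform statement about interpolation families.

\begin{introcorollary}[Corollary~\ref{cor:parameters}]\label{cor:C}
The existence of an abelian envelope with the quotient property does not depend on the scalars assigned to the closed diagrams. If the category is semisimple for one choice of these scalars, then it has an abelian envelope for every choice. In positive characteristic, no category of connected diagrams has an abelian envelope with the quotient property.
\end{introcorollary}

Our main application concerns the cobordism categories $\Cob_{\alpha,u}$, where $\alpha$ lists the values of the closed surfaces and $u$ is the minimal polynomial of the handle. By \cite[Section~4.1]{FLP}, all of them satisfy the exactness condition that is necessary for an envelope. For these categories we can drop the quotient property from the question.

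\begin{introtheorem}[Theorem~\ref{thm:cob}]\label{thm:D}
In characteristic $0$, the category $\Cob_{\alpha,u}$ has an abelian envelope if and only if $u$ is separable and $u(0)\neq0$.
\end{introtheorem}

The central step in the proofs is the implication from (b) to (c). A connected diagram may be split by a morphism that simply caps off some of its legs, and such a splitting carries no information about gluing. In Proposition~\ref{prop:null} we build an alternating sum of diagrams on which all such caps cancel. Condition (c) then yields idempotents that link any two strands, and these lead to Theorem~\ref{thm:B}. The existence of the envelopes is deduced from restriction functors, in the manner of \cite{Del07,FLP,FHH}, and from Deligne's device of adjoining generic vectors \cite{Del90}. For $GL_t$ and $O_t$ without vectors, and for wreath products of finite groups, existence is already known \cite{EHS,Cou21,CO,FHH}.

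Envelopes without the quotient property do exist, at least in the non-symmetric setting \cite{FGH}. Outside Theorem~\ref{thm:D}, we do not decide whether a category of connected diagrams can have one. Categories with no additive notion of component, such as Knop's interpolations of $GL_n(\mathbb{F}_q)$, are not treated, and neither are non-symmetric categories or supercategories.

\section{Background}

We fix an algebraically closed field $\kk$. All categories and functors are $\kk$-linear, and all monoidal categories and monoidal functors are symmetric.

\subsection{Pseudo-tensor categories}

Following \cite{CEOP}, a \emph{pseudo-tensor category} is an essentially small, additive, idempotent complete, rigid monoidal category with $\End(\one)=\kk$. It is a \emph{tensor category} if it is abelian. We write $\cC\boxtimes\cD$ for the pseudo-abelian envelope of the naive tensor product of $\cC$ and $\cD$. An infinite product is the union of its finite subproducts.

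A morphism $f$ is \emph{split} if $f=fgf$ for some $g$, which we call a \emph{quasi-inverse}. A hom-finite pseudo-abelian category is \emph{semisimple} if all its endomorphism algebras are semisimple. In that case all its morphisms are split.

An \emph{abelian envelope} of $\cC$ is a fully faithful monoidal functor $F\colon\cC\to\cT$ to a tensor category with the following property: for every tensor category $\cT'$, composition with $F$ is an equivalence from exact monoidal functors $\cT\to\cT'$ to faithful monoidal functors $\cC\to\cT'$. It has the \emph{quotient property} if every object of $\cT$ is a quotient of an object of $\cC$. For envelopes with this property, it makes no difference that we ask the functors to be symmetric, see \cite[Sections~2.2 and~2.5]{CEOP}.

\begin{theorem}[{\cite[Theorem~A]{CEOP}}]\label{thm:CEOP}
A pseudo-tensor category $\cC$ has an abelian envelope with the quotient property if and only if both of the following hold:
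\begin{enumerate}
\item[(1)] every non-zero morphism $u\colon U\to\one$ is a coequalizer of $u\ot U$ and $U\ot u$;
\item[(2)] for every morphism $f$ of $\cC$, there is a non-zero $M\in\Ind(\cC)$ such that $M\ot f$ is split.
\end{enumerate}
\end{theorem}

\subsection{Generically split morphisms}

We use a finite form of condition (2). Equations of this shape appear in \cite[Section~2.4]{CEOP}.

\begin{definition}
A morphism $f\colon A\to B$ is \emph{generically split} if there are a non-zero morphism $u\colon U\to\one$ and a morphism $g\colon U\ot B\to A$ such that
\begin{equation}\label{eq:gensplit}
f\circ g\circ(U\ot f)=u\ot f .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:gensplit}
If $M\ot f$ is split for some non-zero $M\in\Ind(\cC)$, then $f$ is generically split. The converse holds if $\chr\kk=0$ and tensor products of non-zero morphisms are non-zero.
\end{lemma}

\begin{proof}
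Write $M=\colim M_i$ and choose $i$ such that $M_i\to M$ is non-zero. For $j$ large, a quasi-inverse of $M\ot f$ restricts to a morphism $h\colon M_i\ot B\to M_j\ot A$ with $(M_j\ot f)h(M_i\ot f)=w\ot f$, where $w\colon M_i\to M_j$ is the non-zero transition map. Dualizing $M_j$ gives \eqref{eq:gensplit} with $U=M_j^*\ot M_i$.

Conversely, assume \eqref{eq:gensplit}. Let $M$ be the colimit of $\one\to U^*\to S^2U^*\to\cdots$, where each map is multiplication by $u$. This is the commutative algebra $S(U^*)/(u-1)$. It is non-zero because $u^{\ot n}\neq0$ for all $n$. The coevaluation of $U$, the multiplication $M\ot U^*\to M$ and $g$ compose to a morphism $h\colon M\ot B\to M\ot A$. Multiplication by $u$ is the identity of $M$, so \eqref{eq:gensplit} says that $h$ is a quasi-inverse of $M\ot f$.
\end{proof}

\section{Categories of connected diagrams}\label{sec:connected}

\subsection{Definition and first properties}

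Let $\cC$ be a hom-finite pseudo-tensor category. Let $\cX$ be a non-empty set of non-zero objects, called \emph{strands}, which is closed under duals. A \emph{word} is a finite family of strands, called its \emph{legs}. We identify a word with the tensor product of its legs. To \emph{contract} two legs $X$ and $X^*$ means to apply the evaluation to them.

\begin{definition}\label{def:connected}
We call $\cC$ a \emph{category of connected diagrams} if every object is a direct summand of a finite direct sum of words, and if we are given subspaces $\cP(A)\subset\cC(\one,A)$ for all non-empty words $A$, compatible with permutations of legs, such that the following hold. The elements of the spaces $\cP(A)$ are called \emph{connected diagrams}.
\begin{itemize}
\item[(C1)] For every word $A$, the tensor product gives an isomorphism
\[
\bigoplus_{\rho}\ \bigotimes_{b\in\rho}\cP(b)\xrightarrow{\ \sim\ }\cC(\one,A),
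\]
where $\rho$ runs over the set partitions of the legs of $A$.
\item[(C2)] The coevaluation of every strand is connected.
\item[(C3)] Contracting two legs of one connected diagram, or a leg of one connected diagram with a leg of another, gives a connected diagram, provided that some leg remains.
\end{itemize}
\end{definition}

These are the categories obtained from modular operads \cite{GK} by forgetting the genus and assigning scalars to the closed diagrams. We will not need this language.

A \emph{diagram} is a tensor product of connected diagrams, its \emph{components}. The partition $\rho$ is its \emph{shape}. The identification $\cC(A,B)=\cC(\one,A^*\ot B)$ carries all these notions over to morphisms between words, and we write $\cP(A,B)$ for the connected ones. A component is \emph{propagating} if it has legs in both $A$ and $B$. The \emph{rank} of a diagram is its number of propagating components. A morphism $A\to B$ is \emph{propagating} if it is a linear combination of diagrams all of whose components are propagating.

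\begin{lemma}\label{lem:rules}
Let $\cC$ be a category of connected diagrams.
\begin{enumerate}
\item[(1)] In a composite of diagrams, group together the components that are joined through inner legs. Each group with an outer leg yields a connected diagram, and each other group yields a scalar.
\item[(2)] The rank of a composite of diagrams is at most the rank of each factor.
\item[(3)] The map $\cC(A,B)\ot_\kk\cC(A',B')\to\cC(A\ot A',B\ot B')$ is injective for all objects $A,B,A',B'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), contract the inner legs of a group one pair at a time and use (C3). For (2), a group that joins the source to the target contains a propagating component of each factor. Part (3) follows from (C1) for words, and hence holds for summands of sums of words.
\end{proof}\begin{definition}
A category of connected diagrams has property
\begin{itemize}
\item[(Split)] if every propagating morphism is split;
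\item[(Reg)] if every connected diagram between non-empty words has a connected quasi-inverse.
\end{itemize}
\end{definition}

\subsection{The exactness condition}

The next statement is an instance of \cite[Theorem~A]{FLP}. We include the short direct argument.

\begin{proposition}\label{prop:exact}
Every category of connected diagrams satisfies condition (1) of Theorem~\ref{thm:CEOP}.
\end{proposition}

\begin{proof}
Let $0\neq u\colon U\to\one$, and let $f\colon U\to V$ satisfy $u\ot f=f\ot u$ on $U\ot U$. Extending by zero, we may assume that $U$ and $V$ are sums of words. No component occurring in $u\ot f$ meets both $V$ and the first copy of $U$. Hence the same is true for $f\ot u$, and $f$ involves only diagrams of rank $0$. Write $f=\sum_i v_iu_i$ with $u_i\colon U\to\one$ and with linearly independent $v_i\colon\one\to V$. By Lemma~\ref{lem:rules}(3), we have $u\ot_\kk u_i=u_i\ot_\kk u$, so $u_i\in\kk u$ for all $i$. Thus $f=vu$ for some $v$, which is unique by the same lemma.
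\end{proof}

\subsection{Adjoining strands}

It will be important that the image of a connected diagram can be treated as a strand.

\begin{lemma}\label{lem:adjoin}
Let $p\colon A\to B$ be a non-zero split connected diagram between non-empty words. Write $p=\iota\pi$, with $\pi\colon A\to Y$ a split epimorphism and $\iota\colon Y\to B$ a split monomorphism. Then $\cC$ is also a category of connected diagrams with strands $\cX\sqcup\{Y,Y^*\}$. The connected diagrams on the old words are unchanged, $\iota$ and $\pi$ are connected, and each of (Split) and (Reg) is inherited. The same holds for any set of such diagrams $p$ at once.
\end{lemma}

\begin{proof}
Let $g$ be a quasi-inverse of $p$. If $g'$ is a diagram of positive rank, then $pg'p$ is connected. If $g'$ has rank $0$, then so does $pg'p$. We may therefore assume that $g$ involves only diagrams of positive rank. Note that $\pi g\iota=\id_Y$.

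For a word $W$ in the enlarged set of strands, let $W^-$ be obtained by the substitutions $Y\mapsto A$, $Y^*\mapsto B^*$, and let $W^+$ be obtained by $Y\mapsto B$, $Y^*\mapsto A^*$. There are a split epimorphism $W^-\to W$ and a split monomorphism $W\to W^+$, whose composite applies $p$ or $p^*$ at each new leg. So $\cC(\one,W)$ is the image of $\cC(\one,W^-)\to\cC(\one,W^+)$. Declare an element of $\cC(\one,W)$ to be connected if it is connected on $W^+$.

Let $\cQ(W)$ be the span of the diagrams on $W^-$ whose shape becomes a single block after the legs substituted for each new leg are merged. By (C1), we have $\cC(\one,W^-)=\bigoplus_\rho\bigotimes_{b\in\rho}\cQ(b)$, where $\rho$ runs over the partitions of $W$. The map to $\cC(\one,W^+)$ sends each $\cQ(b)$ into $\cP(b^+)$. This proves (C1) for $W$. Each of $\coev_Y$, $\iota$ and $\pi$ becomes $p$ after the substitution, so all three are connected. A contraction of $Y$ with $Y^*$ is computed on $W^+$ by gluing in $g$, and (C3) follows because $g$ involves only diagrams of positive rank.

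Finally, let $f\colon W\to W'$ be propagating, respectively connected. Then so is the composite $f^+\colon W^-\to W\to W'\to W'^+$. If $q$ is a quasi-inverse of $f^+$, then $W'\to W'^+\xrightarrow{q}W^-\to W$ is a quasi-inverse of $f$, and it is connected if $q$ is.
\end{proof}

A strand $X$ is \emph{simple} if $\cP(X,X)=\kk\id_X$.

\begin{lemma}\label{lem:simple}
Assume (Split) or (Reg). Then every connected diagram between two strands has a connected quasi-inverse. After replacing the strands by direct summands, we may assume that all strands are simple. The assumed property is preserved, and every non-zero connected diagram between two strands then has a connected inverse.
\end{lemma}

\begin{proof}
Under (Split), we may discard the terms of rank $0$ from a quasi-inverse, as in the previous proof. A diagram of positive rank between two strands is connected, so the first claim follows. Hence each finite-dimensional algebra $\cP(X,X)$ is von Neumann regular, and so semisimple. Decompose each $\id_X$ into primitive idempotents of this algebra, adjoin their images by Lemma~\ref{lem:adjoin}, and discard the old strands. If $h\neq0$ is a connected diagram between simple strands with connected quasi-inverse $h'$, then $hh'$ and $h'h$ are non-zero idempotent scalars.
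\end{proof}

\section{Families of categories of connected diagrams}\label{sec:families}

In each example we specify the strands, the connected diagrams and the gluing rules. The hom-spaces are then given by (C1), and we pass to the pseudo-abelian envelope.

\subsection{Brauer categories with vectors}\label{sec:brauer}

Let $t\in\kk$, and let $V,V'$ be finite-dimensional vector spaces with an arbitrary bilinear pairing. Take two strands $X$ and $X^*$. The connected diagrams are the multiples of $\coev_X$ and the elements of $\cP(X)=V$ and $\cP(X^*)=V'$. A circle evaluates to $t$, and a closed interval evaluates to the pairing of its two labels.

There are two self-dual variants. In these, $X$ is identified with $X^*$ by a symmetric or an antisymmetric form, and $V=V'$ carries a possibly degenerate form of the same symmetry. We call the categories of all three types \emph{Brauer categories with vectors}. For $V=V'=0$ they are Deligne's categories $\uRep GL_t$, $\uRep O_t$ and $\uRep Sp_t$. These are universal for an object of dimension $t$ with, respectively, no further structure, a non-degenerate symmetric form, or a non-degenerate antisymmetric form.

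\subsection{Wreath product categories}\label{sec:wreath}

Let $\cD$ be a hom-finite pseudo-tensor category and let $t\in\kk$. Mori's category $\cS_t(\cD)$ \cite{Mori} has a strand $\br U$ for every non-zero $U\in\cD$, and
\[
\cP(\br{U_1}\cdots\br{U_n})=\cD(\one,U_1\ot\cdots\ot U_n).
\]
Gluing is given by contraction in $\cD$. A closed connected diagram with value $\lambda$ in $\cD$ evaluates to $t\lambda$. The assignment $U\mapsto\br U$ is additive, and $\br{U\ot U'}$ is a direct summand of $\br U\ot\br{U'}$. Hence the strands attached to any set of generators of $\cD$ generate $\cS_t(\cD)$.

For $\cD=\mathrm{Vec}$ we obtain $\uRep S_t$. Representations of a finite group give the wreath product categories of \cite{Knop}, and the group of order two gives the hyperoctahedral categories studied in \cite{FLP}.

\subsection{Cobordism categories}\label{sec:cob}

Let $u=\sum_iu_ix^i\in\kk[x]$ be monic of positive degree, and let $\alpha=(\alpha_i)_{i\ge0}$ satisfy $\sum_iu_i\alpha_{i+j}=0$ for all $j\geq0$. The category $\Cob_{\alpha,u}$ \cite{KS,KOK} has one self-dual strand, the circle. Every non-empty word $A$ has $\cP(A)=\kk[x]/(u)$, where $x^i$ stands for the connected surface of genus $i$. Gluing two components multiplies their labels, and gluing a component to itself multiplies its label by $x$. The closed surface of genus $i$ evaluates to $\alpha_i$.

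Monoidal functors out of $\Cob_{\alpha,u}$ correspond to commutative Frobenius algebras whose counit $\varepsilon$ and handle element $x$ satisfy $u(x)=0$ and $\varepsilon(x^i)=\alpha_i$ for all $i$, see \cite[Section~2.2]{FLP}.

More generally, one may take cobordisms of any dimension, or graphs with vertices of prescribed types, modulo any gluing-stable linear relations among connected ones. Whenever the resulting spaces are finite-dimensional, compatible values for the closed diagrams yield a category of connected diagrams.

\section{Splitting of propagating morphisms}

In this section, $\cC$ is a category of connected diagrams.

\subsection{A necessary condition for envelopes}

Auxiliary legs are of no help in splitting a propagating morphism.

\begin{proposition}\label{prop:necessary}
A propagating morphism that is generically split is split.
\end{proposition}

\begin{proof}
Let $f\colon A\to B$ be propagating and satisfy \eqref{eq:gensplit}. Precomposing $u$ and $g$ with a morphism from a word on which $u$ is non-zero, we may assume that $U$ is a word.

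Call a diagram with source $U\ot B$ or $U\ot A$ \emph{mixed} if one of its components contains both a leg of $U$ and a leg outside $U$. By (C1), we can write
\[
g=\sum_iu_i\ot g_i+g',\qquad u_i\colon U\to\one,\quad g_i\colon B\to A,
\]
where $g'$ is a combination of mixed diagrams. Every component of $f$ that is glued to $g'$ has an outer leg, since $f$ is propagating. So $fg'(U\ot f)$ is again a combination of mixed diagrams. Comparing the other parts of \eqref{eq:gensplit} gives $u\ot f=\sum_iu_i\ot fg_if$. By Lemma~\ref{lem:rules}(3), we may apply a linear functional on $\cC(U,\one)$ that sends $u$ to $1$. This gives a quasi-inverse of $f$.
\end{proof}

\begin{lemma}\label{lem:char}
Property (Split) implies $\chr\kk=0$.
\end{lemma}

\begin{proof}
Let $X$ be a simple strand, as provided by Lemma~\ref{lem:simple}. The diagrams of rank less than $n$ span an ideal of $\End(X^{\ot n})$, and the quotient is $\kk S_n$. The sum $f$ of all permutations is propagating and is non-zero in this quotient. If $n=\chr\kk>0$, then $f\cdot\kk S_n\cdot f=0$, so $f$ is not split.
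\end{proof}

\subsection{Null diagrams}

A quasi-inverse of a connected diagram need not be connected. The following example shows what has to be overcome.

\begin{example}\label{ex:forest}
In $\Cob_{\alpha,x}$, the multiplication $\mu\colon X\ot X\to X$ is split by inserting the unit. In the same way, every connected diagram between non-empty words is split. But $\mu s=0$ for every connected $s\colon X\to X\ot X$, because the composite contains a handle. So (Reg) fails.
\end{example}

\begin{definition}
A connected diagram $q\colon A\to Y$ from a non-empty word to a strand is \emph{null} if $qs=0$ for every connected diagram $s$ from a strand to $A$.
\end{definition}

\begin{proposition}\label{prop:null}
If $\cC$ has property (Split), then every null diagram is zero.
\end{proposition}

\begin{proof}
The matrix entries of a null diagram with respect to the simple summands of its legs are null. So we may assume that all strands are simple. Suppose that
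\[
q\colon X_1\ot\cdots\ot X_a\to Y
\]
is null and non-zero, with $a$ as small as possible. Taking $s=\id$ shows $a\geq2$. By Lemma~\ref{lem:simple}, we may assume for each $i$ that either $X_i=Y$ or $\cP(X_i,Y)=0$.

We first note:
\begin{equation}\label{eq:minimal}
q\circ(s\ot\id)=0\quad\text{if $s$ is a connected diagram from a strand to at least two of the legs $X_i$.}
\end{equation}
If $s$ reaches all the legs, this is the definition of a null diagram. Otherwise, $q\circ(s\ot\id)$ is a null diagram with fewer than $a$ source legs, so it vanishes.

Now double every source leg. Put
\[
W=\bigotimes_{i=1}^a(X_i\ot X_i),\qquad Z=Y\ot X_1\ot\cdots\ot X_a,
\]
and denote the legs of $W$ by $(i,1)$ and $(i,2)$. For $j\in\{1,2\}^a$, let $f_j\colon W\to Z$ be the diagram that applies $q$ to the legs $(1,j_1),\dots,(a,j_a)$ and joins each remaining leg $(i,3-j_i)$ to the target leg $X_i$ by an identity. Let $e\in\End(Z)$ be the sum of all permutations $\sigma$ of those legs of $Z$ that equal $Y$. Define
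\[
f=e\circ\sum_{j\in\{1,2\}^a}(-1)^{j_1+\dots+j_a}f_j .
\]
The diagrams $\sigma f_j$ are non-zero, propagating and of rank $a+1$. Their shapes are distinct: the only block with several source legs determines $j$, and the target legs of the blocks determine $\sigma$. Hence $f\neq0$.

We claim that for every diagram $g\colon Z\to W$, the morphism $fg$ is a combination of diagrams of rank at most $a$. Granting this, the same is true for $fgf$, for every morphism $g$. Then $f\neq fgf$, which contradicts (Split).

To prove the claim, suppose that $f_jg$ is non-zero of rank $a+1$ for some $j$. As $Z$ has $a+1$ legs, each component of $f_jg$ has exactly one source leg and one target leg. So each leg $(i,3-j_i)$ lies in a component of $g$ that contains one leg of $Z$ and no further leg of $W$. The remaining leg of $Z$ lies in a component $s$ of $g$ whose other legs are inputs of $q$. By \eqref{eq:minimal}, $s$ contains exactly one of these inputs, say $(i,j_i)$. The other inputs form the set
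\[
T=\{(l,j_l):l\neq i\},
\]
and they lie in components of $g$ with no source leg. Let $c$ be the product of those components.

The set $T$ depends only on $g$, because it consists of the legs of $W$ that lie in non-propagating components. It determines $i$ and all $j_l$ with $l\neq i$. Hence only $j$ and one further index $j'$ can contribute to the part of rank $a+1$ in $fg$. These two indices differ in the $i$-th coordinate only, so they have opposite signs. Both $f_jg$ and $f_{j'}g$ involve $q$ only through the connected diagram
\[
\lambda=q\circ(c\ot\id)\colon X_i\to Y .
\]
If $X_i\neq Y$, then $\lambda=0$. If $X_i=Y$, then $\lambda$ is a scalar, and $f_{j'}g=\tau f_jg$, where $\tau$ exchanges the legs $Y$ and $X_i$ of $Z$. Since $e\tau=e$, the two contributions cancel. This proves the claim.
\end{proof}

\begin{theorem}\label{thm:split-reg}
Property (Split) implies property (Reg).
\end{theorem}

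\begin{proof}
Let $p\colon A\to B$ be a non-zero connected diagram between non-empty words. It is propagating, hence split. Write $p=\iota\pi$ and adjoin the image $Y$ as a strand by Lemma~\ref{lem:adjoin}.

The algebra $\cP(Y,Y)$ is semisimple by Lemma~\ref{lem:simple}. So its right ideal $\pi\circ\cP(Y,A)$ is generated by an idempotent $e$. We claim that $(1-e)\pi$ is null. Let $s$ be a connected diagram from a strand to $A$, put $h=(1-e)\pi s$, and let $h'$ be a connected quasi-inverse of $h$. Then $sh'\in\cP(Y,A)$, so $hh'=0$, and $h=hh'h=0$.

By Proposition~\ref{prop:null}, we get $(1-e)\pi=0$. As $\pi$ is an epimorphism, $e=1$. Thus $\pi s=\id_Y$ for some connected $s$. Applying the same argument to $\iota^*$ gives a connected $r$ with $r\iota=\id_Y$. Then $sr$ is a connected quasi-inverse of $p$.
\end{proof}

\section{The classification}

In this section, $\cC$ is a category of connected diagrams with property (Reg). By Lemma~\ref{lem:simple}, we assume that all strands are simple.

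\subsection{Links}

For a non-empty word $A$, the connected endomorphisms form a finite-dimensional algebra $\cP(A,A)$, which need not contain $\id_A$. By (Reg), its radical is zero. So it has a unit $\delta_A$ of its own, possibly $0$. If $p=pqp$ with $p\colon A\to B$ and $q$ connected, and $B$ is non-empty, then
\begin{equation}\label{eq:unit}
\delta_Bp=p=p\delta_A .
\end{equation}
Units are unique, so the $\delta_A$ are compatible with permutations of legs, with duals, and with connected isomorphisms of strands.

For two distinct legs $a,b$ of a word, let $\delta_{ab}$ be the endomorphism that applies $\delta$ to these two legs and the identity to the others. We call a strand \emph{linked} if it is a leg of a non-zero connected diagram with at least three legs.

\begin{lemma}\label{lem:links}
\begin{enumerate}
\item[(1)] The endomorphisms $\delta_{ab}$ of a word commute with each other.
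\item[(2)] If one leg of a non-zero connected diagram is linked, then all its legs are linked.
\item[(3)] If $x$ is a connected diagram with linked legs, then $\delta_{ab}x=x$ for all legs $a\neq b$. If $X$ is linked, then $\ev_X\circ\delta_{X^*X}=\ev_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
A connected diagram $x$ with at least three legs can be viewed as a morphism from a non-empty word to the legs $a,b$. So $\delta_{ab}x=x$ in this case, by \eqref{eq:unit}.

For (1), only overlapping pairs need an argument. On the legs $a,b,c$, the composite $\delta_{ab}\delta_{bc}$ is connected. Hence it equals $\delta_{ab}\delta_{bc}\delta_{abc}$, which is $\delta_{abc}$ by the first paragraph. The same holds for $\delta_{bc}\delta_{ab}$.

Now let $X$ be linked, and choose a non-zero connected $q\colon A\to X$, where $A$ has at least two legs. A connected quasi-inverse $s$ satisfies $qs=\id_X$, as $X$ is simple. In particular, $X^*$ is linked. A non-zero connected diagram with two legs is obtained from a coevaluation by a connected isomorphism of strands, so (2) follows.

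Glue $q$ and $s$ along all legs of $A$ except one. This gives a connected diagram with four legs, which is fixed by $\delta$ applied to its legs $X,X^*$. Contracting the last pair gives $\coev_X$, so $\delta_{XX^*}\coev_X=\coev_X$. This proves (3) for diagrams with two legs. The statement about $\ev_X$ is its dual.
\end{proof}

\subsection{Sectors}

Consider the equivalence relation on strands generated by being legs of a common non-zero connected diagram. We call its classes \emph{sectors}. Sectors are closed under duals. By (C1), $\cC$ is the $\boxtimes$-product of the full pseudo-tensor subcategories generated by the sectors. By Lemma~\ref{lem:links}(2), either all strands of a sector are linked or none is.

\begin{proposition}\label{prop:unlinked}
A sector without linked strands generates a Brauer category with vectors.
\end{proposition}

\begin{proof}
All connected diagrams in the sector have at most two legs. By Lemma~\ref{lem:simple}, the sector consists of one strand $X$ and its dual, up to connected isomorphism. The connected diagrams with legs $X,X^*$ are the multiples of $\coev_X$. Those with legs $X,X$ form a space of dimension at most one. If it is non-zero, it identifies $X$ with $X^*$, and the symmetry acts on it by a sign. The remaining data are the dimension $t$ of $X$, the spaces $V=\cP(X)$ and $V'=\cP(X^*)$, and the pairing between them. These are the data of Section~\ref{sec:brauer}.
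\end{proof}

\begin{proposition}\label{prop:linked}
A sector of linked strands generates a category $\cS_t(\cD)$, where $t\in\kk$ and $\cD$ is a hom-finite semisimple tensor category.
\end{proposition}

\begin{proof}
All words in this proof are formed from the strands of the sector. We build $\cD$ from a product on connected diagrams.

\emph{The product.} For $x\in\cP(A)$ and $y\in\cP(B)$, choose legs $a$ of $A$ and $b$ of $B$, and put
\[
x*y=\delta_{ab}(x\ot y)\in\cP(A\ot B).
\]
By Lemma~\ref{lem:links}, $x*y$ is fixed by all $\delta_{a'b'}$, and these commute. Hence $x*y$ does not depend on $a$ and $b$. For the same reason, $*$ is associative and compatible with permutations.

\emph{Contractions.} Contracting a leg of $x$ with a leg of $y$ gives the same result on $x*y$ as on $x\ot y$. Indeed, take these two legs as $a$ and $b$ and use $\ev\circ\delta=\ev$. A contraction inside $x$ that leaves a leg of $x$ commutes with $-*y$, since we can take that leg as $a$.

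Now let $\xi$ be a contraction of all legs of $x$ in pairs. Then $\xi(x*y)$ is obtained from $y$ by applying a connected endomorphism to the leg $b$. This endomorphism is a scalar that depends only on $x$, $\xi$ and the strand at $b$. As $b$ can be any leg of any non-zero connected $y$, the scalar is the same for all strands of the sector. We denote it by $\omega(x,\xi)$. Thus
\begin{equation}\label{eq:omega}
\xi(x*y)=\omega(x,\xi)\,y .
\end{equation}

\emph{The category $\cD$.} Put $\cP(\emptyset)=\kk$, and let it act through $*$ by scalar multiplication. Keep the contractions that leave a leg, and let a complete contraction have the value $\omega(x,\xi)$. By the above, contractions commute with each other and with $*$. Contracting one leg of $\coev$ with a leg of $x$ in $x*\coev$ returns $x$.

So the spaces $\cP(A^*\ot B)$ are the hom-spaces of a rigid symmetric monoidal category on the words, with tensor product $*$ and with composition given by $*$ followed by contraction. (This is the usual passage from a wheeled PROP to a category, see \cite{DM}.) Let $\cD$ be its pseudo-abelian envelope. Between non-empty words, its composition is the composition of connected diagrams in $\cC$.

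\emph{Semisimplicity.} For a strand $X$, let $\theta$ be the composite $\coev\circ\ev$ in $\cD$, an endomorphism of $X\ot X^*$. It is non-zero, since one of its contractions is $\id_X$. By (Reg), there is $g$ with $\theta=\theta g\theta=(\ev\circ g\circ\coev)\,\theta$ in $\cD$. Hence
\begin{equation}\label{eq:one}
\ev\circ g\circ\coev=1\quad\text{in }\cD ,
\end{equation}
and $\one$ is a direct summand of $X\ot X^*$ in $\cD$. So every object of $\cD$ is a summand of a sum of non-empty words. By (Reg), the endomorphism algebra of such a sum has zero radical. Thus $\cD$ is semisimple.

\emph{The parameter.} Let $\nu(x,\xi)\in\kk$ be the value in $\cC$ of a completely contracted connected diagram. Every closed connected diagram has this form, because a gluing of $x$ to $y$ is a contraction of $x*y$. Apply complete contractions $\xi$ of $x$ and $\xi'$ of $y$ to $x*y$ in $\cC$, in either order. By \eqref{eq:omega},
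\[
\omega(x,\xi)\,\nu(y,\xi')=\omega(y,\xi')\,\nu(x,\xi).
\]
By \eqref{eq:one}, we can choose $y$ and $\xi'$ with $\omega(y,\xi')=1$. Then $\nu=t\omega$ with $t=\nu(y,\xi')$.

The sector therefore has the same connected diagrams, gluing rules and closed values as the strands $\br X$ of $\cS_t(\cD)$. These strands generate $\cS_t(\cD)$.
\end{proof}

Together, the two propositions prove the following.

\begin{theorem}\label{thm:classification}
A category of connected diagrams with property (Reg) is a product of Brauer categories with vectors and of categories $\cS_t(\cD)$ with $\cD$ semisimple.
\end{theorem}

\section{Existence of abelian envelopes}

In this section, $\chr\kk=0$. We show that every morphism in the categories of Theorem~\ref{thm:classification} is generically split. The plan is to lower the parameters until the relevant endomorphism algebra becomes semisimple.

\subsection{Generic semisimplicity}

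The following is standard, compare \cite{Del07,Mori}.

\begin{lemma}\label{lem:generic}
Let $\cC_t$ be one of $\uRep GL_t$, $\uRep O_t$, $\uRep Sp_t$, or $\cS_t(\cD)$ with $\cD$ semisimple. Let $Z$ be a finite direct sum of words. Then $\End_{\cC_t}(Z)$ is semisimple for all but finitely many $t$.
\end{lemma}

\begin{proof}
The structure constants of this algebra are polynomials in $t$, and hence so is the discriminant of its regular trace form. It suffices to find one value of $t$ for which the algebra is semisimple. Let $t=m$ be a large even integer.

In the first three cases, the fundamental theorems of invariant theory \cite{Weyl} identify the algebra with the endomorphism algebra of a representation of a reductive group.

In the last case, consider the functor $\Phi\colon\cS_m(\cD)\to\cD^{\boxtimes m}$ that sends a strand $\br U$ to the sum of the $m$ copies of $U$, and a connected diagram to the sum of its $m$ copies. Let $W$ be a word with at most $m$ legs. The $S_m$-invariants in $\Hom(\one,\Phi W)$ form the space $\bigoplus_\rho\bigotimes_{b\in\rho}\cP(b)$, where $\rho$ records which legs lie in the same copy of $\cD$. The functor $\Phi$ sends a diagram to itself plus terms of coarser shape. Hence $\End(Z)\cong\End(\Phi Z)^{S_m}$. This is the fixed algebra of a finite group acting on a semisimple algebra, so it is semisimple.
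\end{proof}

\subsection{Restriction functors}

The next lemma is the transfer principle of \cite[Section~5]{FLP}, adapted to generically split morphisms. A functor is \emph{dominant} if every object of its target is a summand of an object in its image.

\begin{lemma}\label{lem:transfer}
Let $F\colon\cC\to\cC'$ be a dominant monoidal functor between pseudo-tensor categories. Suppose that there are $E\in\cC$ and $\kappa\colon\one\to F(E)$ such that
\[
\cC(E,Z)\to\cC'(\one,F(Z)),\qquad x\mapsto F(x)\kappa,
\]
is bijective for all $Z$. If $F(f)$ is generically split, then so is $f$.
\end{lemma}

\begin{proof}
By duality, $x\mapsto F(x)(\kappa\ot\id)$ is a bijection $\cC(E\ot Z,Z')\to\cC'(F(Z),F(Z'))$ for all $Z,Z'$. Let $u'$ and $g'$ satisfy \eqref{eq:gensplit} for $F(f)$. By dominance, we may assume that the source of $u'$ is $F(U)$. Let $u\colon E\ot U\to\one$ and $g\colon E\ot U\ot B\to A$ be the preimages of $u'$ and $g'$. Then $u\neq0$, and the two sides of \eqref{eq:gensplit} for $f$ have the same image under the bijection.
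\end{proof}

\begin{lemma}\label{lem:restriction}
For every pseudo-tensor category $\cC_0$, there is a functor
\[
F\colon\cC_0\boxtimes\cS_t(\cD)\to\cC_0\boxtimes\cD\boxtimes\cS_{t-1}(\cD),\qquad\br U\mapsto U\oplus\br U,
\]
which is the identity on $\cC_0$ and satisfies the hypotheses of Lemma~\ref{lem:transfer}.
\end{lemma}

\begin{proof}
Send a connected diagram to the sum of its copy in $\cD$ and its copy in $\cS_{t-1}(\cD)$. This respects gluing, and it respects the closed values because $1+(t-1)=t$. The resulting functor is dominant.

Take $E=\br\one$, and let $\kappa$ be the inclusion of the first summand of $F(E)=\one\oplus\br\one$. The factor $\cC_0$ plays no role in the required bijection. For a word $W$ with legs $\br{U_i}$, both $\Hom(E,W)$ and $\Hom(\one,F(W))$ are equal to
\[
\bigoplus_{T\subset W}\cD\Big(\one,\bigotimes_{i\in T}U_i\Big)\ot_\kk\big(\text{span of the diagrams on }W\setminus T\big).
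\]
In the first space, $T$ is the set of legs in the component of $E$. In the second, it is the set of legs placed in $\cD$. The map $x\mapsto F(x)\kappa$ is the identity plus terms that enlarge $T$, so it is bijective.
\end{proof}

\subsection{Adjoining vectors}

For an object $U$ of a pseudo-tensor category $\cC$, let $\cC[U]$ be the category of free modules over the symmetric algebra of $U^*$. Its objects are those of $\cC$, and its hom-spaces are $\bigoplus_n\cC(S^nU\ot A,B)$. It contains a generic vector $\one\to U$. Suppose that the ring $\Lambda=\End_{\cC[U]}(\one)$ is a domain, with fraction field $K$. We write $\cC(U)$ for the pseudo-abelian envelope of $K\ot_\Lambda\cC[U]$.

\begin{lemma}\label{lem:vectors}
A morphism $f$ of $\cC$ that is split in $\cC(U)$ is generically split.
\end{lemma}

\begin{proof}
Clearing denominators gives $Df=fgf$ in $\cC[U]$, with $0\neq D\in\Lambda$. Choose $n$ such that the component $u\colon S^nU\to\one$ of $D$ is non-zero. The part of degree $n$ of this equation is \eqref{eq:gensplit}.
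\end{proof}

\begin{proposition}\label{prop:existence}
Let $\cC$ be a product of Brauer categories with vectors and of categories $\cS_t(\cD)$ with $\cD$ semisimple. Then every morphism of $\cC$ is generically split.
\end{proposition}

\begin{proof}
We may assume that $f$ is a morphism between finite sums of words, and that $\cC$ has finitely many factors. For each wreath factor, let $Z_i$ be the direct sum of all subwords of the words that occur. For each Brauer factor, let $Z_i$ be the analogous object of the corresponding category without vectors. By Lemma~\ref{lem:generic}, we can choose an even integer $N$ such that every $\End(Z_i)$ is semisimple when the parameter $t_i$ is replaced by $t_i-N$. We also require $N\geq\dim V+\dim V'$ for each Brauer factor.

Apply Lemma~\ref{lem:restriction} $N$ times to each wreath factor. By Lemma~\ref{lem:transfer}, it suffices to treat the image of $f$ in the resulting category $\cC'$. In $\cC'$, the wreath parameters are $t_i-N$, and there is an additional semisimple factor $\cD'$.

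Next, adjoin generic vectors in the Brauer factors. For a factor of type $GL$, adjoin $N-\dim V$ vectors in $X$ and $N-\dim V'$ vectors in $X^*$. For a self-dual factor, adjoin $N-\dim V$ vectors in $X$. This means passing to $\cC'[U]$ for a suitable direct sum $U$ of strands. By (C1), the ring $\Lambda$ is the polynomial ring on the inner products that involve a new vector, subject only to the symmetry of the form in the self-dual case. So $\cC'(U)$ is defined.

For each Brauer factor, the $N\times N$ Gram matrix of the old and new vectors is invertible over $K$. Indeed, if $G$ is the Gram matrix of the old vectors, the full matrix can be specialized to an invertible matrix of the form
\[
\begin{pmatrix}G&I&0\\ \pm I&0&0\\0&0&J\end{pmatrix}.
\]
Therefore $X\cong\one^{\oplus N}\oplus X'$ in $\cC'(U)$, where $X'$ has dimension $t_i-N$. The old vectors and covectors factor through the first summand. In the self-dual case, the decomposition is orthogonal. By the universal properties in Section~\ref{sec:brauer}, the functor from this factor to $\cC'(U)$ passes through the Deligne category without vectors, with parameter $t_i-N$ and with scalars extended to $K$.

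It follows that $f$ is, in $\cC'(U)$, the image of a morphism between summands of multiples of $Z'\boxtimes Z_1\boxtimes Z_2\boxtimes\cdots$, for some $Z'\in\cD'$. The endomorphism algebra of this object is
\[
K\ot_\kk\End(Z')\ot_\kk\End(Z_1)\ot_\kk\End(Z_2)\ot_\kk\cdots,
\]
which is semisimple by the choice of $N$. So $f$ is split in $\cC'(U)$, and Lemma~\ref{lem:vectors} applies.
\end{proof}

We can now assemble the main result.

\begin{theorem}\label{thm:main}
Let $\cC$ be a category of connected diagrams over an algebraically closed field $\kk$ of any characteristic. The following are equivalent:
\begin{enumerate}
\item[(a)] $\cC$ has an abelian envelope with the quotient property.
\item[(b)] $\cC$ has property (Split).
\item[(c)] $\chr\kk=0$ and $\cC$ has property (Reg).
\item[(d)] $\chr\kk=0$ and $\cC$ is a product of Brauer categories with vectors and of categories $\cS_t(\cD)$ with $\cD$ hom-finite and semisimple.
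\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b): By Theorem~\ref{thm:CEOP} and Lemma~\ref{lem:gensplit}, every morphism is generically split. Now apply Proposition~\ref{prop:necessary}.

(b)$\Rightarrow$(c): This is Lemma~\ref{lem:char} together with Theorem~\ref{thm:split-reg}.

(c)$\Rightarrow$(d): This is Theorem~\ref{thm:classification}.

(d)$\Rightarrow$(a): Condition (1) of Theorem~\ref{thm:CEOP} holds by Proposition~\ref{prop:exact}. Condition (2) holds by Proposition~\ref{prop:existence}, Lemma~\ref{lem:gensplit} and Lemma~\ref{lem:rules}(3).
\end{proof}

\section{Applications}

\subsection{Interpolation families}

We say that two categories of connected diagrams belong to the same \emph{family} if they have the same strands, spaces $\cP(A)$ and coevaluations, and the same permutations and contractions whenever a leg remains. The members of a family differ only in the values of the closed diagrams.

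\begin{corollary}\label{cor:parameters}
Either all members of a family have an abelian envelope with the quotient property, or none has. The first case occurs if some member is semisimple. The second case occurs if $\chr\kk>0$.
\end{corollary}

\begin{proof}
Property (Reg) depends only on the family, and a semisimple member has property (Split).
\end{proof}

\begin{example}
Let $\chr\kk=0$. Label the strands of oriented Brauer diagrams by a finite-dimensional algebra $R$, and evaluate circles by any trace on $R$. The resulting category has an envelope with the quotient property if and only if $R$ is semisimple, since $\cP(X,X)=R$ and no connected diagram has more than two legs.
\end{example}

\begin{remark}
The proof that (a) implies (b) does not use hom-finiteness. So (Split) is also necessary for diagram categories with infinite-dimensional spaces of connected diagrams.
\end{remark}

\subsection{Two-dimensional cobordisms}

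The sequences $\alpha$ that admit some realization in a tensor category were studied in \cite{KOK} by means of traces of nilpotent endomorphisms. For envelopes, the answer does not depend on $\alpha$.

\begin{theorem}\label{thm:cob}
Let $\chr\kk=0$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\Cob_{\alpha,u}$ has an abelian envelope.
\item[(b)] $\Cob_{\alpha,u}$ has an abelian envelope with the quotient property.
\item[(c)] $u$ is separable and $u(0)\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Composing two connected cobordisms along $n\geq1$ circles multiplies their labels and a factor $x^{n-1}$. Under (c), the algebra $\kk[x]/(u)$ is a product of fields and $x$ is invertible in it. So (Reg) holds, and (b) follows from Theorem~\ref{thm:main}. Clearly (b) implies (a).

Assume (a). Let $F\colon\Cob_{\alpha,u}\to\cT$ be the envelope, and let $A\in\cT$ be the image of the circle.

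We first show that $xy=0$ for every nilpotent $y\in\kk[x]/(u)$. The ideals $y^iA$ form a finite filtration of $A$, and the family of operators $A\ot A\to A$, $a\ot b\mapsto yab$, strictly lowers it. The coevaluation of $A$ lands in the part of $A\ot A^*$ that preserves the filtration, and the evaluation vanishes on the part that strictly lowers it. So the partial trace $A\to\one$ of this family is zero. This partial trace is the image of the connected cobordism with one boundary circle and label $xy$. As $F$ is faithful, $xy=0$. In particular, $u$ is separable if $u(0)\neq0$.

It remains to exclude $u(0)=0$. We do so by constructing a second faithful functor that cannot factor through $F$. Let $V$ be a super vector space of dimension $(2|4)$ with a non-degenerate even supersymmetric form. Put
\[
B=\kk\oplus V\oplus\kk w,\qquad vv'=(v,v')w,\qquad Vw=0,\quad w^2=0,
\]
with counit $\varepsilon(w)=1$ and $\varepsilon(\kk\oplus V)=0$. This is a commutative Frobenius superalgebra. Its handle element is $w$ times its superdimension, which is $0$. Suppose that $u(0)=0$. Then $A\times B$ is a commutative Frobenius algebra in the tensor category $s\cT$ of super objects in $\cT$, and it satisfies the same relations as $A$. It defines a functor $F'\colon\Cob_{\alpha,u}\to s\cT$. This functor is faithful, since $F(f)$ is a matrix entry of $F'(f)$. So $F'\cong GF$ for an exact monoidal functor $G$.

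Consider the Hochschild differential
\[
a\ot b\ot c\mapsto ab\ot c-a\ot bc+ca\ot b,
\]
which is a morphism of $\Cob_{\alpha,u}$. Its cokernel on a commutative algebra is the module $\Omega$ of K\"ahler differentials. The functor $G$ preserves cokernels and dimensions, so $\dim\Omega_A=\dim\Omega_{A\times B}$. Since $\Omega_{A\times B}=\Omega_A\oplus\Omega_B$, we get $\dim\Omega_B=0$.

On the other hand, write $B=S(V)/I$, so that $\Omega_B=(B\ot V)/B\,dI$ is graded in degrees $1,2,3$. In degree $1$ it is $V$, of superdimension $-2$. In degree $2$ it is the quotient of $V\ot V$ by a copy of $\ker(S^2V\to\kk)$. That kernel has superdimension $1-1=0$, so the quotient has superdimension $4$. In degree $3$ it vanishes. Indeed, let $a$ be an even unit vector and let $v\perp a$. Then $a\,dv+v\,da=0$, and multiplying by $a$ gives $w\,dv=0$. Such vectors $v$ span $V$, because the even part of $V$ contains two orthogonal unit vectors. Hence $\dim\Omega_B=2$, which is a contradiction.
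\end{proof}

\begin{remark}
Take $\alpha=0$ and $u=(x-1)^2$. Then $\Cob_{\alpha,u}$ is hom-finite and satisfies the exactness condition of Proposition~\ref{prop:exact}. Its nilpotent endomorphisms have trace zero, because sending the circle to $0$ defines a monoidal functor to vector spaces. Nevertheless, the trace argument above shows that it has no faithful monoidal functor to any tensor category. So these conditions together do not guarantee even an embedding.
\end{remark}

\end{document}
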